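# Counting the self-intersections of a Laurent polynomial by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalmykov and Kovalev bounded the number of self-intersections of a Laurent polynomial on the unit circle, using resultants, Bézout's theorem and intersection multiplicities at infinity. We give a short proof by elementary linear algebra. Each self-intersection gives two eigenvectors of one fixed matrix, and all these eigenvectors are linearly independent. One more paragraph yields the sharp upper bound that the same authors found later.

## 1. The theorem and earlier proofs

Let $\mathbb T$ be the unit circle, and let
$$p(z)=\sum_{k=m}^n a_kz^k,\qquad a_k\in\mathbb C .$$
A *self-intersection* of $p$ is a two-point set $\{z_1,z_2\}\subset\mathbb T$ with $p(z_1)=p(z_2)$. Let $N(p)$ be the number of self-intersections, which may be infinite. The following is the main theorem of [3].

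**Theorem 1** (Kalmykov–Kovalev [3, Theorem 2.1]). *Let $-n\le m<n$, $m\ne0$ and $a_ma_n\ne0$. Exclude the following two cases:*

*(a) $p(z)=q(z^j)$ for a Laurent polynomial $q$ and an integer $j\ne\pm1$;*

*(b) $m=-n$ and $|a_m|=|a_n|$.*

*Then*
$$
N(p)\le
\begin{cases}
(n-1)\left(n-\frac{m+1}{2}\right), & 1\le m<n,\\
(n-1)(n-m), & -n<m\le-1,\\
(n-1)(2n-1), & m=-n.
\end{cases}
$$

**Earlier work.** Quine [6] proved the bound $(n-1)^2$ for ordinary polynomials. The proof of Theorem 1 in [3] turns self-intersections into common points of two algebraic curves. It shows that the curves have no common component, using a resultant and the zeros of Chebyshev polynomials, and then applies Bézout's theorem. For $m<0$ it must also estimate and subtract the intersection multiplicities at two points at infinity.

The best known result is the sharp bound $(n-1)(n-m)-\gcd(m,n)+1$ of Kalmykov and Kovalev [4, Theorem 1.1]. Its proof follows the same route and adds Bydžovský's inequality for curves with common tangents. These are the only earlier proofs of the full theorem that I know. See [4] for related work of Ishikawa on the case $m=-n$.

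**What is new.** The bounds are known, and the contribution is the proof. Section 2 proves all of Theorem 1 from three facts:

- a nonzero polynomial of degree at most $d$ has at most $d$ roots;
- a Vandermonde matrix with distinct nodes is invertible;
- the sum of the eigenspaces of a matrix is direct.

It needs no resultant, coprimality argument, Bézout theorem, projective plane or intersection multiplicity. It treats positive and negative $m$ together, and finiteness of $N(p)$ needs no separate argument.

Sections 3 and 4 are supplements. The first recovers the upper bound of [4] from the same matrix. The second proves directly the density theorem that [3] deduces from Theorem 1.

**Borrowed ideas.** The coordinates $(\theta,z)$ below and the use of the conjugate equation come from [6] and [3]. The real-linear substitution for $m=-n$ is from [3]. Representing solutions of polynomial systems by eigenvectors is a standard computational device [1, 5]. Our matrix is a block version of Good's colleague matrix [2], associated with the Sylvester matrix that [3] uses to prove coprimality. No result of these papers is assumed.

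## 2. Proof of Theorem 1

We use the exclusion of (a) only through the following condition:

> **(R)** There is no $\omega\in\mathbb T\setminus\{1\}$ such that $p(\omega z)=p(z)$ for all $z\in\mathbb T$.

In the next statement, $m=0$ and $a_m=0$ are allowed.

**Proposition 2.** *If $|m|<n$, $a_n\ne0$ and (R) holds, then $N(p)\le(n-1)(n-m)$.*

*Proof.* We may assume $a_n=1$. We may also assume $n\ge2$, since otherwise $p=z+a_0$ is injective. Put $d=n-m$ and
$$X=\{(\theta,z)\in(0,\pi)\times\mathbb T:\ p(e^{i\theta}z)=p(e^{-i\theta}z)\}.$$
Two distinct points of $\mathbb T$ bound two arcs, and an arc is specified by its half-length $\theta$ and its midpoint $z$. Hence $|X|=2N(p)$. The equation defining $X$ is
$$\sum_{k=m}^n a_kz^k\sin k\theta=0. \tag{1}$$
For $(\theta,z)\in X$ and integers $j,k$, write $v_{j,k}=z^j\sin k\theta$, and form the vector
$$v(\theta,z)=(v_{j,k})_{0\le j<2d,\ 1\le k<n}\in\mathbb C^{2d(n-1)}.$$
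It suffices to show that this family of vectors, indexed by $X$, is linearly independent, because then $2N(p)\le 2d(n-1)$.

*Step 1: they are eigenvectors of one matrix.* Multiply (1) by $z^{j-n}$, and its complex conjugate by $z^{j+n}$. Since $\bar z=1/z$, we get
$$
v_{j,n}=
\begin{cases}
-\sum_{k=m}^{n-1}a_k\,v_{j-(n-k),\,k}, & d\le j<2d,\\[4pt]
-\sum_{k=m}^{n-1}\overline{a_k}\,v_{j+(n-k),\,k}, & 0\le j<d.
\end{cases}
\tag{2}
$$
In these sums $|k|<n$, and every first index lies in $[0,2d)$ because $1\le n-k\le d$. Also
$$v_{j,0}=0,\qquad v_{j,-k}=-v_{j,k}. \tag{3}$$
So each $v_{j,n}$ with $0\le j<2d$ is a linear combination of the coordinates of $v(\theta,z)$, with coefficients independent of $(\theta,z)$. The same is therefore true of the right side of the trigonometric identity
$$2\cos\theta\; v_{j,k}=v_{j,k-1}+v_{j,k+1}\qquad(0\le j<2d,\ 1\le k<n). \tag{4}$$
Thus substituting (2) and (3) into (4) gives a single square matrix $M$ such that
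$$M\,v(\theta,z)=2\cos\theta\;v(\theta,z)\qquad\text{for all }(\theta,z)\in X.$$

*Step 2: they are independent.* Different $\theta\in(0,\pi)$ give different eigenvalues, so it suffices to prove independence for a fixed $\theta$. By (R) with $\omega=e^{2i\theta}$, the left side of (1) is not identically zero in $z$. It is $z^m$ times a polynomial of degree at most $d$, so (1) has at most $d$ solutions $z\in\mathbb T$. The coordinates of $v(\theta,z)$ with $k=1$ and $0\le j<d$ are
$$\sin\theta\cdot(1,z,\dots,z^{d-1}),\qquad\text{where }\sin\theta\neq0.$$
For at most $d$ distinct values of $z$, these Vandermonde vectors are independent. ∎

*Proof of Theorem 1.* Suppose that (R) fails for some $\omega$. Then $\omega^k=1$ whenever $a_k\ne0$. So $\omega$ has a finite order $j\ge2$ dividing all these $k$, which is case (a). Hence (R) holds.

Proposition 2 now gives the first two bounds, since $n-m\le n-\frac{m+1}2$ when $m\ge1$.

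Let $m=-n$. The real-linear map $L(w)=\overline{a_n}\,w-a_{-n}\overline w$ is injective because $|a_n|\ne|a_{-n}|$. So $L\circ p$ has the same self-intersections as $p$ and satisfies (R). On $\mathbb T$,
$$L(p(z))=\sum_{k=-n}^n\bigl(\overline{a_n}\,a_k-a_{-n}\overline{a_{-k}}\bigr)z^k .$$
The coefficient of $z^{-n}$ is $0$, and that of $z^n$ is $|a_n|^2-|a_{-n}|^2\ne0$. Proposition 2, with $1-n$ in place of $m$, gives $N(p)\le(n-1)(2n-1)$. ∎

**Example.** For $p(z)=z^2+cz^{-1}$ with $0<|c|<2$, we have $d=3$ and
$$v(\theta,z)=\sin\theta\cdot(1,z,\dots,z^5),\qquad M=\begin{pmatrix}0&\bar c\,I_3\\ c\,I_3&0\end{pmatrix}.$$
The set $X$ consists of the six points with $2\cos\theta=\pm|c|$ and $z^3=c/(2\cos\theta)$. They correspond to three self-intersections, and their vectors form an eigenbasis of $M$.

## 3. Supplement: the sharp bound

**Theorem 3** (the upper bound in [4, Theorem 1.1]). *Under the hypotheses of Theorem 1,*
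$$N(p)\le(n-1)(n-m)-\gcd(m,n)+1 .$$

*Proof.* Put $g=\gcd(m,n)$. For $m=-n$ the bound equals $(n-1)(2n-1)$. For $|m|<n$ and $g=1$ it is Proposition 2. So let $|m|<n$ and $g\ge2$, and keep the notation of the proof of Proposition 2. Then $d\ge2$, since $g$ divides $d$. We exhibit $2(g-1)$ further eigenvectors of $M$.

Let $\theta=\pi l/g$ with $1\le l<g$, so that $\sin m\theta=\sin n\theta=0$. For each $r\in\{0,2d-1\}$, define the array
$$u_{j,k}=\begin{cases}\sin k\theta,& j=r,\\ 0,& j\ne r.\end{cases}$$
It satisfies (3) and (4). It also satisfies (2): the left side vanishes, the term with $k=m$ vanishes, and every other term has first index in $[1,2d-2]$. Restricting to $0\le j<2d$ and $1\le k<n$, we obtain two eigenvectors of $M$ with eigenvalue $2\cos\theta$. They are nonzero and have disjoint supports.

Both vanish in the coordinates with $k=1$ and $1\le j\le d$, because $d<2d-1$. In these coordinates the vectors $v(\theta,z)$ with the same $\theta$ equal $z\sin\theta\cdot(1,z,\dots,z^{d-1})$, so they are independent there, as in Step 2. The enlarged family is therefore independent in each eigenspace. Hence
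$$2N(p)+2(g-1)\le2d(n-1).\qquad ∎$$

Examples attaining this bound are given in [4].

## 4. Supplement: density of Jordan curves

In [3], the next result is deduced from Theorem 1 and Janiszewski's theorem. It can be proved without either, by the standard device of moving finitely many points with shears.

**Theorem 4** ([3, Theorem 4.1]). *For $1\le s<\infty$, the orientation-preserving $C^\infty$ embeddings $\mathbb T\to\mathbb C$ are dense in $L^s(\mathbb T;\mathbb C)$.*

*Proof.* It suffices to approximate a step function $f$. Let $f=w_k$ on $I_k$, where $I_1,\dots,I_r$ are disjoint open arcs that cover $\mathbb T$ apart from their endpoints. After a small perturbation, the $w_k$ have distinct real parts. Choose points $\zeta_k\in I_k$ with distinct imaginary parts, and real polynomials $A,B$ with
$$A(\operatorname{Im}\zeta_k)=\operatorname{Re}(w_k-\zeta_k),\qquad B(\operatorname{Re}w_k)=\operatorname{Im}(w_k-\zeta_k).$$
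Let $\Phi$ be the shear $(x,y)\mapsto(x+A(y),y)$ followed by the shear $(x,y)\mapsto(x,y+B(x))$. It is an orientation-preserving diffeomorphism of the plane, and $\Phi(\zeta_k)=w_k$.

Take a smooth vector field on $\mathbb T$ that vanishes exactly at the $\zeta_k$ and the endpoints of the arcs, and that points toward $\zeta_k$ within $I_k$. Its flow $h_t$ consists of orientation-preserving diffeomorphisms of $\mathbb T$, and $h_t\to\zeta_k$ pointwise on $I_k$ as $t\to\infty$. The smooth orientation-preserving embeddings $\Phi\circ h_t$ are uniformly bounded and converge to $f$ almost everywhere. They therefore converge to $f$ in $L^s$. ∎

## References

1. W. Auzinger and H. J. Stetter, *An elimination algorithm for the computation of all zeros of a system of multivariate polynomial equations*, Internat. Ser. Numer. Math. **86**, Birkhäuser, 1988, 11–30.
2. I. J. Good, *The colleague matrix, a Chebyshev analogue of the companion matrix*, Quart. J. Math. Oxford (2) **12** (1961), 61–68.
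3. S. Kalmykov and L. V. Kovalev, *Self-intersections of Laurent polynomials and the density of Jordan curves*, arXiv:1902.02468 (2019).
4. S. Kalmykov and L. V. Kovalev, *A sharp bound on the number of self-intersections of a trigonometric curve*, arXiv:2407.12572 (2024).
5. D. Manocha and J. W. Demmel, *Algorithms for intersecting parametric and algebraic curves*, Technical Report UCB/CSD-92-698, University of California, Berkeley, 1992.
6. J. R. Quine, *On the self-intersections of the image of the unit circle under a polynomial mapping*, Proc. Amer. Math. Soc. **39** (1973), 135–140.
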